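\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\nP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Deep capillary solitary waves with constant vorticity]{A short existence proof for two-dimensional deep capillary solitary water waves with constant vorticity}
\author{Claude}
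\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowan and Wan showed that two-dimensional deep water with surface tension and constant vorticity carries small solitary waves at velocities near a critical one.
We give a short, self-contained proof of their theorem.
We insert a modulated Stokes expansion into Bernoulli's equation and move the entire residual into the equation for the envelope.
The result is a regular perturbation of the stationary focusing cubic nonlinear Schr\"odinger equation, which is solved by a contraction.
No Lyapunov--Schmidt reduction is needed, and the approximation comes with a rate.
\end{abstract}

\maketitle

\section{Introduction} \label{s:Intro}

This article concerns an inviscid, incompressible fluid which fills an infinitely deep planar region $\Omega_t$ below an asymptotically flat free surface $\Gamma_t$.
Its vorticity is constant, so that the velocity $\mathbf u$ and the pressure $p$ satisfy
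\begin{equation*}
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p-(0,g),\qquad \mathbf u=(\gamma y,0)+\nabla\varphi,\qquad \Delta\varphi=0\qquad\text{in }\Omega_t .
\end{equation*}
The surface moves with the fluid, and the pressure there is $-\sigma$ times the curvature.
The gravity $g\geq0$, the surface tension $\sigma>0$ and the vorticity parameter $\gamma\in\mathbb R$ are fixed throughout.

We use the holomorphic coordinates of Ifrim--Tataru \cite{ITcap,ITvort}.
Let $D=-i\partial_\alpha$, let $H=-i\sgn D$ be the Hilbert transform, and let $\nP=\frac12(\mathbf I-iH)$.
A function $f\in L^2(\mathbb R)$ is called \emph{holomorphic} if $\nP f=f$.
The position $W$ and the velocity potential $Q$ are holomorphic, and as in \cite{RW} they solve
\begin{equation} \label{e:CVWW}
\left\{
\begin{aligned}
&W_t+(1+W_\alpha)\underline F+i\frac\gamma2W=0,\\
&Q_t-igW+\underline FQ_\alpha+i\gamma Q+\nP\left[\frac{|Q_\alpha|^2}{J}\right]-i\frac\gamma2T_1-2\sigma\nP\Im\left[\frac{W_{\alpha\alpha}}{J^{\frac12}(1+W_\alpha)}\right]=0,
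\end{aligned}
\right.
\end{equation}
with $J=|1+W_\alpha|^2$ and
\begin{equation*}
\underline F=\nP\left[\frac{Q_\alpha-\bar Q_\alpha}{J}-i\frac\gamma2\left(\frac{W}{1+\bar W_\alpha}+\frac{\bar W}{1+W_\alpha}\right)\right],\qquad
T_1=\nP\left[\frac{W\bar Q_\alpha}{1+\bar W_\alpha}-\frac{\bar WQ_\alpha}{1+W_\alpha}\right].
\end{equation*}
A \emph{solitary wave} of velocity $c$ is a nonzero solution $(W,Q)(\alpha+ct)$ which vanishes at infinity.
Table \ref{table:1} records when such waves exist.

\begin{table}[htb]
\centering
\caption{Two-dimensional solitary waves in infinite depth}
\label{table:1}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Pure gravity} & \textbf{Pure capillary} & \textbf{Gravity-capillary}\\
\hline
$\gamma=0$ & none \cite{Hur,ITno} & none \cite{ITno} & exist \cite{IK,Buffoni,GWdeep}\\
\hline
$\gamma\neq0$ & exist \cite{RWgravity} & exist \cite{RW} & exist \cite{RW}\\
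\hline
\end{tabular}
\end{table}

Without vorticity, the gravity-capillary waves were found by Iooss--Kirrmann \cite{IK} using normal forms, and by Buffoni \cite{Buffoni} and Groves--Wahl\'en \cite{GWdeep} using minimization.
In finite depth, Groves \cite{Groves} replaced these methods by Fourier analysis and fixed-point arguments.
For finite depth and constant vorticity, see Groves--Wahl\'en \cite{GWvort} when $g>0$ and Hsiao--Liang--To--Zhang \cite{HLTZ} when $g=0$.
The last two entries of the table are due to Rowan and Wan \cite{RW}, who adapted the method of Groves.
Theirs is the only proof that we know of, and our purpose is to give a simpler one.

The relevant velocities are suggested by the linearization of \eqref{e:CVWW} at zero.
It has a solution proportional to $e^{i\xi(\alpha+ct)}$, $\xi<0$, when $\xi$ is a zero of
\begin{equation*}
\ell_c(\xi)=g+c\gamma-c^2|\xi|+\sigma\xi^2.
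\end{equation*}
The zero is double when $c$ is a \emph{critical velocity}, that is, a nonzero real root $c_*$ of
\begin{equation} \label{e:Critical}
c_*^4=4\sigma(g+c_*\gamma).
\end{equation}
For $g>0$, convexity shows that there are exactly two, $c_1<0<c_2$.
For $g=0$ and $\gamma\neq0$ there is one, $c_*=\sqrt[3]{4\sigma\gamma}$.
Given $c_*$, we set $k=c_*^2/(2\sigma)$, $\omega=-k$ and $\ell=\ell_{c_*}$, so that
\begin{equation} \label{e:Relations}
c_*^2=2\sigma k,\qquad c_*\gamma=\sigma k^2-g,\qquad \ell(\xi)=\sigma(|\xi|-k)^2.
\end{equation}

One expects wave packets with carrier frequency $\omega$ whose envelope solves a stationary nonlinear Schr\"odinger (NLS) equation
\begin{equation} \label{e:NLS}
\cS(\rho):=(a_1-\sigma\partial_\beta^2)\rho-a_2|\rho|^2\rho=0.
\end{equation}
The coefficients will turn out to be
\begin{equation} \label{e:Coefficients}
a_1=\sqrt{\gamma^2+4k(g+\sigma k^2)},\qquad
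a_2=\frac{(\gamma^2+2gk-\sigma k^3)^2+\frac12(\gamma^2+4gk-\sigma k^3)^2}{\sigma k^2}.
\end{equation}
Both are positive.
Indeed, the two squares vanish together only if $g=0$ and $\sigma k^3=\gamma^2$, whereas \eqref{e:Relations} gives $\sigma k^3=2\gamma^2>0$ when $g=0$.
Hence \eqref{e:NLS} is solved by $\pm\rho_*$, where
\begin{equation*}
\rho_*(\beta)=\sqrt{\frac{2a_1}{a_2}}\sech\left(\sqrt{\frac{a_1}{\sigma}}\,\beta\right).
\end{equation*}

\begin{theorem} \label{t:One}
Let $g,\sigma>0$ and $\gamma\in\mathbb R$.
Take either $c_*=c_1$ and $c=c_1+\epsilon^2$, or $c_*=c_2$ and $c=c_2-\epsilon^2$.
For every sufficiently small $\epsilon>0$, there are two solitary waves $(W^\pm,Q^\pm)\in H^\infty$ of \eqref{e:CVWW} with velocity $c$, and
\begin{equation} \label{e:Asymptotics}
\big\|W^\pm\mp2i\epsilon\rho_*(\epsilon\alpha)e^{i\omega\alpha}\big\|_{H^2}\lesssim\epsilon^{\frac32},\qquad
\|(W^\pm,Q^\pm)\|_{H^s}\lesssim_s\epsilon^{\frac12}\quad\text{for all }s\geq0.
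\end{equation}
For both waves the velocity potential is given by
\begin{equation} \label{e:Q}
\Im Q=-c\,\Im W-\frac\gamma2(\Im W)^2,\qquad Q=2i\nP\Im Q.
\end{equation}
\end{theorem}

The same argument covers pure capillary waves.

\begin{theorem} \label{t:Two}
Let $g=0$, $\sigma>0$ and $\gamma\neq0$.
The conclusions of Theorem \ref{t:One} hold with $c_*=\sqrt[3]{4\sigma\gamma}$, $c=c_*-\epsilon^2\sgn\gamma$ and $\omega=-(2\gamma^2/\sigma)^{\frac13}$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{RW}.
\begin{enumerate}
\item The constants are the same. For $a_2$, expanding \eqref{e:Coefficients} and using $g+c_*\gamma=\sigma k^2$ gives the formula found there,
\begin{equation*}
a_2=\frac{2\sigma^2k^6-8g\sigma k^4-2\sigma\gamma^2k^3+12g^2k^2+8g\gamma^2k+\frac32\gamma^4}{g+c_*\gamma}-\frac\sigma2k^4-\gamma^2k.
\end{equation*}
\item The error in \cite{RW} is $o(\epsilon)$ in $H^1$. The first estimate in \eqref{e:Asymptotics} is stronger.
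\item In \cite{RW} the inequality $a_2>0$ is proved in three separate cases, the last one by completing a square. Our computation produces the sum of squares \eqref{e:Coefficients} directly.
\end{enumerate}
\end{remark}

The proof in \cite{RW}, like those in \cite{Groves,BGW}, is a Lyapunov--Schmidt reduction.
The profile is split into a part with frequencies near $\pm\omega$ and a remainder.
A first nonlinear problem is solved to express the remainder through the main part.
This implicit function and its derivative are then carried through the remaining equation, to which a second implicit function theorem is applied.

We avoid the reduction by observing that every real function $h\in L^2$ is a wave packet with carrier $E=e^{i\omega\alpha}$, namely
\begin{equation} \label{e:Packet}
h=2\Re\nP\big[E\cdot(\bar Eh)\big].
\end{equation}
The envelope $\bar Eh$ may oscillate rapidly, but it has the same $L^2$ norm as $h$, and the NLS equation can be solved with any small symmetric forcing term in $L^2$.
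We therefore write down an explicit profile with an arbitrary envelope $\rho\in H^2$, estimate its residual in $L^2$, and use \eqref{e:Packet} to put the whole residual into the equation for $\rho$.
The only nonlinear problem left is
\begin{equation} \label{e:Envelope}
\cS(\rho)+\epsilon\cR_\epsilon(\rho)=0,
\end{equation}
where $\cR_\epsilon$ is bounded and Lipschitz from a ball of $H^2$ to $L^2$, uniformly in $\epsilon$.

We have not seen \eqref{e:Packet} used in this way, but the other ingredients are known.
In place of the Babenko equation of \cite{RW} we use Bernoulli's equation in conformal variables, as Constantin--Varvaruca \cite{CV} and Martin \cite{Martin} did for the existence and regularity of periodic waves.
Adding harmonics to an ansatz in order to shrink its residual is standard in modulation theory; see Kirrmann--Schneider--Mielke \cite{KSM}.
Perturbing a nondegenerate soliton within a symmetry class is the strategy of Stefanov--Wright \cite{SW} and of \cite{Groves,BGW,RW}, and the last three papers also control products through the $L^1$ norm of the Fourier transform.
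No result from these works is used below.

Section \ref{s:Bernoulli} passes from \eqref{e:CVWW} to a scalar equation and shows that its small solutions are smooth.
Section \ref{s:Fun} fixes the function spaces and expands the equation to third order.
We derive \eqref{e:Envelope} in Section \ref{s:Envelope}, and in Section \ref{s:Solving} we solve it and deduce both theorems.

\section{The derivation of the Bernoulli equation} \label{s:Bernoulli}

For a real function $U\in H^2(\mathbb R)$, let $W=2i\nP U=(H+i)U$, so that $W_\alpha=|D|U+iU_\alpha$.
Put
\begin{align*}
Y&=U+U|D|U-\tfrac12|D|(U^2),\\
K&=-J^{\frac12}\Im\frac{W_{\alpha\alpha}}{1+W_\alpha}=J^{-\frac12}\big(U_\alpha|D|U_\alpha-(1+|D|U)U_{\alpha\alpha}\big).
\end{align*}
Bernoulli's equation on the surface, multiplied by $J$, reads
\begin{equation} \label{e:Bernoulli}
\cB_c(U):=c\gamma Y+\frac{\gamma^2}2Y^2+gUJ-\frac{c^2}2(J-1)+\sigma K=0.
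\end{equation}
The operator $\cB_c$ has linear part $\ell_c(D)$, and it maps real even functions to real even functions.

\begin{proposition} \label{p:Bernoulli}
Suppose that $U$ solves \eqref{e:Bernoulli}, with $\|U\|_{H^2}\leq1$ and $\|W_\alpha\|_{L^\infty}\leq\frac12$, and define $Q$ by \eqref{e:Q}.
Then $(W,Q)(\alpha+ct)$ solves \eqref{e:CVWW}.
Moreover, $\|(W,Q)\|_{H^s}\lesssim_s\|U\|_{H^2}$ for all $s\geq0$, uniformly for bounded $c$.
\end{proposition}

\begin{proof}
Holomorphy is preserved under multiplication by a bounded holomorphic function, and hence, by the geometric series, under division by $1+W_\alpha$.
A holomorphic function is determined by its real part, and also by its imaginary part.
For real $f$ we have $2\Re\nP f=f$.

With $\partial_t=c\partial_\alpha$, the first equation of \eqref{e:CVWW} says that
\begin{equation} \label{e:Kinematic}
\underline F+\frac{cW_\alpha+i\frac\gamma2W}{1+W_\alpha}=0.
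\end{equation}
The left side is holomorphic, and $J$ times its imaginary part equals
\begin{equation*}
\Im Q_\alpha-\frac\gamma2\Re\big[W(1+W_\alpha)\big]+cU_\alpha+\frac\gamma2\Re\big[W(1+\bar W_\alpha)\big]=\Im Q_\alpha+(c+\gamma U)U_\alpha.
\end{equation*}
This vanishes by \eqref{e:Q}, so \eqref{e:Kinematic} holds.

Let $R=Q_\alpha/(1+W_\alpha)$.
Then $T_1=2i\nP\Im(W\bar R)$, and $(c+\underline F)Q_\alpha=(c-i\frac\gamma2W)R$ by \eqref{e:Kinematic}.
The left side of the second equation of \eqref{e:CVWW} is holomorphic, with real part
\begin{equation*}
(c+\gamma U)\Re R+\frac{|R|^2}2+gU-\gamma\Im Q+\frac{\sigma K}J
=\frac{|R+c+\gamma U|^2-c^2}2+gU+\frac{\sigma K}J.
\end{equation*}
By \eqref{e:Q}, $(R+c+\gamma U)(1+W_\alpha)=c+\gamma Y$.
The real part is therefore $\cB_c(U)/J=0$, and the second equation holds.

Finally, suppose that $U\in H^s$ for an integer $s\geq2$, and write \eqref{e:Bernoulli} as
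\begin{equation*}
\sigma\Im\frac{W_{\alpha\alpha}}{1+W_\alpha}=J^{-\frac12}\Big(c\gamma Y+\frac{\gamma^2}2Y^2+gUJ-\frac{c^2}2(J-1)\Big).
\end{equation*}
Since $H^{s-1}$ is an algebra and $J\geq\frac14$, the right side has $H^{s-1}$ norm at most $C\|U\|_{H^s}$, where $C$ stays bounded when $\|U\|_{H^s}$ does.
The same bound follows for the holomorphic function $W_{\alpha\alpha}/(1+W_\alpha)$, and then for $W_{\alpha\alpha}$.
Induction on $s$ gives the estimate for $W$, and \eqref{e:Q} gives the estimate for $Q$.
\end{proof}

\section{Functional setting and expansion} \label{s:Fun}

From now on $c_*$ is any critical velocity, $\epsilon>0$ is small, and $c=c_*-\epsilon^2\sgn c_*$.
This covers all cases of both theorems.
Implicit constants never depend on $\epsilon$.

\subsection{Functional setting}
We regard all functions as functions of $\beta=\epsilon\alpha$, and \emph{norms and Fourier transforms are taken in $\beta$} unless we indicate otherwise.
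The symbols $\partial_\alpha=\epsilon\partial_\beta$, $D=\epsilon D_\beta$ and $E=e^{i\omega\alpha}=e^{i\omega\beta/\epsilon}$ keep their meaning.
Envelopes belong to the real Hilbert spaces
\begin{equation*}
H^s_e=\{\rho\in H^s(\mathbb R;\mathbb C):\rho(-\beta)=\overline{\rho(\beta)}\},\qquad L^2_e=H^0_e,
\end{equation*}
of functions with real Fourier transform.
Let $\mathbb B$ be the closed ball of radius $\|\rho_*\|_{H^2}+1$ about the origin in $H^2_e$.
For profiles we use the norms
\begin{equation*}
\|f\|_{\cA}=\|f\|_{L^2}+\|\hat f\|_{L^1},\qquad \|U\|_{\cZ}=\|U\|_{\cA}+\|U_\alpha\|_{\cA}+\|U_{\alpha\alpha}\|_{L^2}.
\end{equation*}
The space $\cA$ is an algebra, and $H^1\subset\cA\subset L^\infty$.
Multiplication by $E$ is an isometry of $\cA$, and a multiplier $\mu(D)$ has norm at most $\sup|\mu|$ on $\cA$.
In particular, for each fixed $n\in\mathbb Z$,
\begin{equation} \label{e:PacketNorm}
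\|fE^n\|_{\cA}\lesssim\|f\|_{H^1},\qquad \|fE^n\|_{\cZ}\lesssim\|f\|_{H^2}.
\end{equation}

\begin{definition}
For a function $f$ which depends on $\rho\in\mathbb B$ and on $\epsilon$, we write $f=\cO_X(\epsilon^j)$ if
\begin{equation*}
\|f(\rho)\|_X\lesssim\epsilon^j,\qquad \|f(\rho)-f(\tilde\rho)\|_X\lesssim\epsilon^j\|\rho-\tilde\rho\|_{H^2}\qquad\text{for all }\rho,\tilde\rho\in\mathbb B.
\end{equation*}
\end{definition}

When a uniformly bounded real-multilinear map is applied to such functions, the exponents add.
All Lipschitz estimates below come from this rule.

Since $\mu(D)(fE^n)=E^n\mu(n\omega+\epsilon D_\beta)f$, Plancherel's theorem shows that for a Lipschitz symbol $\mu$,
\begin{equation} \label{e:FreezeOne}
\mu(D)(fE^n)=\big(\mu(n\omega)f+\cO_{H^{s-1}}(\epsilon)\big)E^n\qquad\text{if }f=\cO_{H^s}(1).
\end{equation}
If $\mu$ is a product of two Lipschitz symbols, as are $\xi^2$, $\xi|\xi|$ and $\ell(\xi)$, two applications give
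\begin{equation} \label{e:FreezeTwo}
\mu(D)(fE^n)=\big(\mu(n\omega)f+\cO_{H^1}(\epsilon)+\cO_{L^2}(\epsilon^2)\big)E^n\qquad\text{if }f=\cO_{H^2}(1).
\end{equation}

\subsection{Expansion}
Let $N_j$ be the symmetric $j$-linear form which gives the terms of degree $j$ in $\cB_{c_*}$.

\begin{lemma} \label{l:Taylor}
If $u_1,u_2,u_3=\cO_{\cZ}(1)$ are real and $U=\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$, then
\begin{align*}
\cB_c(U)={}&\epsilon\,\ell_c(D)u_1+\epsilon^2\big[\ell(D)u_2+N_2(u_1,u_1)\big]\\
&+\epsilon^3\big[\ell(D)u_3+2N_2(u_1,u_2)+N_3(u_1,u_1,u_1)\big]+\cO_{L^2}(\epsilon^4).
\end{align*}
\end{lemma}

\begin{proof}
We have $W_\alpha=(H+i)U_\alpha$, $Y=U+UHU_\alpha-H(UU_\alpha)$ and
\begin{equation*}
K=-\Im\big[(1+\bar W_\alpha)^{\frac12}(1+W_\alpha)^{-\frac12}(H+i)U_{\alpha\alpha}\big].
\end{equation*}
The binomial series and the properties of $\cA$ show that $N_j:\cZ^j\to L^2$ has norm at most $C^j$, with $C$ independent of $\epsilon$.
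Thus the terms of degree at least four sum to $\cO_{L^2}(\epsilon^4)$.
The velocity enters \eqref{e:Bernoulli} only through linear and quadratic terms.
Since $|c-c_*|=\epsilon^2$, replacing $c$ by $c_*$ everywhere except in $\epsilon\,\ell_c(D)u_1$ also costs $\cO_{L^2}(\epsilon^4)$.
\end{proof}

We will use the lemma with the first two terms of the Stokes expansion,
\begin{equation} \label{e:Ansatz}
\zeta=\rho E,\qquad u_1=\zeta+\bar\zeta,\qquad u_2=b_0|\zeta|^2+b_2(\zeta^2+\bar\zeta^2),
\end{equation}
where
\begin{equation} \label{e:bDef}
\sigma k^2b_0=-\gamma^2-2gk,\qquad \sigma k^2b_2=\sigma k^3-\tfrac12\gamma^2-2gk.
\end{equation}
It will be enough to do the algebra for constant $\rho$.
In that case $u_1$ and $u_2$ are trigonometric polynomials, on which multipliers act by $\mu(D)E^n=\mu(n\omega)E^n$.

\begin{lemma} \label{l:Stokes}
There is $b_3\in\mathbb R$ such that, for every constant $\rho\in\mathbb C$,
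\begin{equation*}
\ell(D)u_2+N_2(u_1,u_1)=0,\qquad 2N_2(u_1,u_2)+N_3(u_1,u_1,u_1)=-a_2|\zeta|^2u_1+b_3(\zeta^3+\bar\zeta^3).
\end{equation*}
\end{lemma}

\begin{proof}
The left sides are the terms of degree two and three in $(\zeta,\bar\zeta)$ of $\cB_{c_*}(U)$, where $U=u_1+u_2$.
For this $U$ we have $W_\alpha=2k\zeta+4kb_2\zeta^2$.
Hence $\phi=(1+W_\alpha)^{\frac12}=\sum_j\phi_j\zeta^j$ has coefficients $\phi_0=1$, $\phi_1=k$, $\phi_2=2kb_2-\frac12k^2$, and
\begin{equation*}
K=2\Re(i\phi_\alpha\bar\phi)=k\sum_{j,l\geq0}(j+l)\phi_j\phi_l\,\zeta^j\bar\zeta^l.
\end{equation*}
Every term of \eqref{e:Bernoulli} is a series with real coefficients which is symmetric in $\zeta$ and $\bar\zeta$.
The coefficients that we need are listed below.
The first two rows serve to compute $Y$, and the last column is the factor with which a row enters $\cB_{c_*}$, by \eqref{e:Relations}.
\begin{equation*}
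\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|c}
 & \zeta & |\zeta|^2 & \zeta^2 & |\zeta|^2\zeta & \text{factor}\\ \hline
U|D|U & 0 & 2k & k & kb_0+3kb_2 & \\
\frac12|D|(U^2) & 0 & 0 & k & kb_0+kb_2 & \\ \hline
Y & 1 & b_0+2k & b_2 & 2kb_2 & \sigma k^2-g\\
\frac12Y^2 & 0 & 1 & \frac12 & b_0+2k+b_2 & \gamma^2\\
J-1 & 2k & 4k^2 & 4kb_2 & 8k^2b_2 & -\sigma k\\
UJ & 1 & b_0+4k & b_2+2k & 2kb_0+4k^2+6kb_2 & g\\
K & k^2 & 2k^3 & 4k^2b_2-k^3 & 6k^3b_2-\frac32k^4 & \sigma
\end{array}
\end{equation*}
The coefficients of $|\zeta|^2$ and $\zeta^2$ in $\cB_{c_*}(U)$ are thus $\sigma k^2b_0+\gamma^2+2gk$ and $\sigma k^2b_2+\frac12\gamma^2+2gk-\sigma k^3$.
Both vanish by \eqref{e:bDef}.
With $x=\gamma^2+2gk$, $y=\gamma^2+4gk$ and $z=\sigma k^3$, the coefficient of $|\zeta|^2\zeta$ is
\begin{equation*}
x(b_0+2k)+yb_2-\frac32\sigma k^4=-\frac{x^2-2xz+\frac12y^2-yz+\frac32z^2}{\sigma k^2}=-\frac{(x-z)^2+\frac12(y-z)^2}{\sigma k^2}=-a_2.
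\end{equation*}
We let $b_3$ be the coefficient of $\zeta^3$.
\end{proof}

\section{Derivation of the envelope equation} \label{s:Envelope}

We now let $\rho\in\mathbb B$ in \eqref{e:Ansatz}.
Then $u_1$ and $u_2$ are real and even, and they are $\cO_{\cZ}(1)$ by \eqref{e:PacketNorm}.
The variation of $\rho$ creates new terms of order $\epsilon^3$.
These occur at harmonics where $\ell$ does not vanish, so an explicit $u_3$ removes them.

\begin{lemma} \label{l:Residual}
There is a real even $u_3=\cO_{\cZ}(1)$ such that $U_\epsilon(\rho):=\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$ satisfies
\begin{equation*}
\cB_c(U_\epsilon(\rho))=2\Re\big[\epsilon\,\ell_c(D)(\rho E)-\epsilon^3a_2|\rho|^2\rho E\big]+\cO_{L^2}(\epsilon^4).
\end{equation*}
\end{lemma}

\begin{proof}
The functions $u_1$, $u_2$ and their products are finite sums of terms $\cO_{H^2}(1)E^n$.
Each quadratic or cubic term of \eqref{e:Bernoulli} is a product of factors $U$, $U_\alpha$, $|D|U$, $|D|(U^2)$ and at most one factor $U_{\alpha\alpha}$ or $|D|U_\alpha$.
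Apply \eqref{e:FreezeOne} with $s=2$ to the first-order factors, and \eqref{e:FreezeTwo} to the second-order factor and to $\ell(D)u_2$.
Then multiply out, using $H^1\cdot H^1\subset H^1$ and $H^1\cdot L^2\subset L^2$.
At each point $\beta$, the leading terms are those of Lemma \ref{l:Stokes} for the constant $\rho(\beta)$.
Therefore
\begin{align*}
\ell(D)u_2+N_2(u_1,u_1)&=\epsilon\sum_{n=0,\pm2}f_nE^n+\cO_{L^2}(\epsilon^2),\qquad f_n=\cO_{H^1}(1),\\
2N_2(u_1,u_2)+N_3(u_1,u_1,u_1)&=-a_2|\rho|^2u_1+b_3(\zeta^3+\bar\zeta^3)+\cO_{L^2}(\epsilon).
\end{align*}
The left side of the first identity is real and even.
Taking the real even part of the right side preserves its form, so we may assume that the sum is real and even.
Put $f_3=b_3\rho^3$, $f_{-3}=\bar f_3$, and
\begin{equation*}
f=\sum_{n=0,\pm2,\pm3}f_nE^n.
\end{equation*}
By Lemma \ref{l:Taylor}, it remains to arrange that $\ell(D)u_3+f=\cO_{L^2}(\epsilon)$.
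We take
\begin{equation*}
u_3=-m(D)^{-1}f,\qquad m(\xi)=\max\{\ell(\xi),\sigma k^2\}.
\end{equation*}
This function is real and even.
It is $\cO_{\cZ}(1)$, because $f=\cO_{\cA}(1)$ and $(1+\xi^2)/m(\xi)$ is bounded.
The symbol $\ell/m=\min\{1,(|\xi|/k-1)^2\}$ is Lipschitz and equals $1$ at $n\omega$ for every integer $n\neq\pm1$.
Hence \eqref{e:FreezeOne} with $s=1$ gives $\ell(D)u_3=-f+\cO_{L^2}(\epsilon)$.
\end{proof}

On negative frequencies $\ell_c$ is a quadratic polynomial.
To make use of this, we first make the packet $\rho E$ holomorphic by means of the projection
\begin{equation*}
\Pi\rho=\bar E\,\nP(E\rho)=\mathbf 1_{(-\infty,k/\epsilon)}(D_\beta)\rho.
\end{equation*}
It has norm one on $H^s_e$, so it maps $\mathbb B$ into itself, and
\begin{equation} \label{e:Pi}
\|f-\Pi f\|_{H^s}\lesssim\epsilon\|f\|_{H^{s+1}}.
\end{equation}

\begin{proposition} \label{p:Envelope}
There are maps $\cR_\epsilon:\mathbb B\to L^2_e$ with $\cR_\epsilon=\cO_{L^2}(1)$ such that
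\begin{equation*}
\cB_c(U_\epsilon(\Pi\rho))=2\epsilon^3\,\Re\nP\Big[E\big(\cS(\rho)+\epsilon\cR_\epsilon(\rho)\big)\Big]\qquad\text{for all }\rho\in\mathbb B.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{e:Relations}, $(2c_*k-\gamma)^2=a_1^2$ and $c_*(2c_*k-\gamma)=g+3\sigma k^2>0$.
Thus $(c-c_*)(\gamma-2c_*k)=\epsilon^2a_1$, and for $\eta<k/\epsilon$,
\begin{align*}
\ell_c(\omega+\epsilon\eta)&=\sigma\epsilon^2\eta^2+(c-c_*)\big(\gamma-(c+c_*)(k-\epsilon\eta)\big)\\
&=\epsilon^2(a_1+\sigma\eta^2)+O\big(\epsilon^3(1+|\eta|)\big).
\end{align*}
It follows that
\begin{equation*}
\ell_c(D)(E\,\Pi\rho)=\epsilon^2E\,\Pi(a_1-\sigma\partial_\beta^2)\rho+\cO_{L^2}(\epsilon^3).
\end{equation*}
Applying \eqref{e:Pi} with $s=0$ to $\rho$ and to $|\rho|^2\rho$, we also get $|\Pi\rho|^2\Pi\rho=\Pi(|\rho|^2\rho)+\cO_{L^2}(\epsilon)$.
Lemma \ref{l:Residual} for the envelope $\Pi\rho$ now gives
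\begin{equation*}
\cB_c(U_\epsilon(\Pi\rho))=2\epsilon^3\,\Re\nP\big[E\cS(\rho)\big]+\epsilon^4h,\qquad h=\cO_{L^2}(1).
\end{equation*}
The function $h$ is real and even, since the other two terms are.
Hence $\cR_\epsilon(\rho):=\bar Eh$ lies in $L^2_e$ and is $\cO_{L^2}(1)$, and \eqref{e:Packet} yields the stated identity.
\end{proof}

Every solution $\rho\in\mathbb B$ of \eqref{e:Envelope} therefore gives an exact solution $U_\epsilon(\Pi\rho)$ of \eqref{e:Bernoulli}.
No condition on the Fourier support of $\rho$ is required.

\section{Solving the envelope equation} \label{s:Solving}

The nondegeneracy of the NLS soliton is classical \cite{Weinstein}.
We include the one-dimensional argument.

\begin{lemma} \label{l:Nondegenerate}
The derivative $d\cS[\pm\rho_*]:H^2_e\to L^2_e$ is an isomorphism.
\end{lemma}

\begin{proof}
An element of $H^2_e$ has the form $v+iw$, with $v$ real and even and $w$ real and odd, and
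\begin{equation*}
d\cS[\pm\rho_*](v+iw)=(a_1-\sigma\partial_\beta^2-3a_2\rho_*^2)v+i(a_1-\sigma\partial_\beta^2-a_2\rho_*^2)w=:L_+v+iL_-w.
\end{equation*}
This is a compact perturbation of the isomorphism $a_1-\sigma\partial_\beta^2$, so it suffices to prove injectivity.
From \eqref{e:NLS} we have $L_+\rho_*'=0$ and $L_-\rho_*=0$.
The Wronskian of two $H^2$ solutions of either equation is constant and integrable, hence zero.
If $L_+v=L_-w=0$, then $v$ is a multiple of the odd function $\rho_*'$ and $w$ is a multiple of the even function $\rho_*$.
By parity, $v=w=0$.
\end{proof}

\begin{proposition} \label{p:Solve}
For small $\epsilon>0$, equation \eqref{e:Envelope} has solutions $\rho^\pm\in\mathbb B$ with $\|\rho^\pm\mp\rho_*\|_{H^2}\lesssim\epsilon$.
\end{proposition}

\begin{proof}
The map $\cS:H^2_e\to L^2_e$ is smooth and does not depend on $\epsilon$.
By Lemma \ref{l:Nondegenerate} and the inverse function theorem, it has Lipschitz local inverses $\cS_\pm^{-1}$ which map a neighborhood of $0$ in $L^2_e$ into $\mathbb B$, with $\cS_\pm^{-1}(0)=\pm\rho_*$.
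Since $\cR_\epsilon=\cO_{L^2}(1)$, the map
\begin{equation*}
\rho\mapsto\cS_\pm^{-1}\big(-\epsilon\cR_\epsilon(\rho)\big)
\end{equation*}
is a contraction of $\mathbb B$ for small $\epsilon$, and its values lie within $O(\epsilon)$ of $\pm\rho_*$.
Its fixed point is $\rho^\pm$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:One} and \ref{t:Two}]
By Propositions \ref{p:Envelope} and \ref{p:Solve}, the real functions $U^\pm=U_\epsilon(\Pi\rho^\pm)$ solve \eqref{e:Bernoulli}.
Let $W^\pm=2i\nP U^\pm$.
Since $E\,\Pi\rho^\pm$ is holomorphic, it equals $\nP u_1$, and so
\begin{equation*}
W^\pm\mp2i\epsilon\rho_*E=2i\epsilon(\Pi\rho^\pm\mp\rho_*)E+2i\nP(\epsilon^2u_2+\epsilon^3u_3).
\end{equation*}
As $\rho_*\in H^3$, Proposition \ref{p:Solve} and \eqref{e:Pi} give $\|\Pi\rho^\pm\mp\rho_*\|_{H^2}\lesssim\epsilon$.
By \eqref{e:PacketNorm}, the right side above has $\cZ$ norm $O(\epsilon^2)$.
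Returning to the variable $\alpha$, we have $\|\cdot\|_{H^2(d\alpha)}\lesssim\epsilon^{-\frac12}\|\cdot\|_{\cZ}$, which proves the first estimate in \eqref{e:Asymptotics}.
The leading term has $L^2(d\alpha)$ norm $2\epsilon^{\frac12}\|\rho_*\|_{L^2}$, so $W^+$ and $W^-$ are nonzero and distinct.

Finally, $\|U^\pm\|_{\cZ}\lesssim\epsilon$ implies $\|U^\pm\|_{H^2(d\alpha)}\lesssim\epsilon^{\frac12}$ and $\|W^\pm_\alpha\|_{L^\infty}\lesssim\epsilon$.
Define $Q^\pm$ by \eqref{e:Q}.
Proposition \ref{p:Bernoulli} shows that $(W^\pm,Q^\pm)$ are $H^\infty$ solitary waves of velocity $c$, and it gives the second estimate in \eqref{e:Asymptotics}.
\end{proof}

\end{document}
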